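\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\Amf}{\mathfrak A}
\newcommand{\Bmf}{\mathfrak B}
\newcommand{\Emf}{\mathfrak E}
\newcommand{\Fmf}{\mathfrak F}
\newcommand{\Hmf}{\mathfrak H}
\newcommand{\Lmc}{\mathcal L}
\newcommand{\Mmc}{\mathcal M}
\newcommand{\Smc}{\mathcal S}
\newcommand{\abf}{\mathbf a}
\newcommand{\bbf}{\mathbf b}
\newcommand{\ubf}{\mathbf u}
\newcommand{\vbf}{\mathbf v}
\newcommand{\xbf}{\mathbf x}
\newcommand{\ybf}{\mathbf y}
\newcommand{\zbf}{\mathbf z}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\prof}{\operatorname{prof}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\st}[1]{\mathsf{#1}}

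\title{Optimal Size Bounds for Definitions and Interpolants\\
in the Guarded and Two-Variable Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the guarded fragment, GF, and the two-variable fragment, \FOt, a valid
implication need not have a Craig interpolant, and an implicitly definable
relation need not have an explicit definition. Jung and Wolter proved that
the existence of such formulas is decidable and asked how large they are.
We determine the exact number of exponentials. In GF, the worst-case length
of interpolants and explicit definitions is five-fold exponential, and their
quantifier depth and DAG size are four-fold exponential. Each bound drops by
exactly one exponential if arities are bounded by a constant $c\geq3$. In
\FOt, the worst-case length is four-fold exponential and the quantifier depth
is three-fold exponential. The upper bounds come with algorithms of matching
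running time. The lower bounds for \FOt{} hold without equality, and even for
definitions that may use all symbols other than the defined one.
\end{abstract}

\section{Introduction}

An \emph{interpolant} for formulas $\varphi$ and $\psi$ is a formula that
follows from $\varphi$, implies $\psi$, and mentions only relation symbols
that they share. A logic has the \emph{Craig interpolation property} (CIP) if
it contains an interpolant for each of its valid implications. It has the
\emph{projective Beth definability property} if every relation that is
determined by the symbols of a signature $\tau$ has a definition over $\tau$.
The guarded fragment GF~\cite{ANvB,Gr} and the two-variable fragment
\FOt~\cite{GKV} have neither property~\cite{HM,BBtC,Comer,JW}.

Jung and Wolter~\cite[Theorem~1]{JW} showed that one can still decide whether
a given input has an interpolant or an explicit definition. Both problems are
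\textsc{3ExpTime}-complete for GF, and \textsc{2ExpTime}-complete if arities
are bounded by a constant $c\geq 3$. For \FOt{} they proved
\textsc{2ExpTime}-hardness and membership in \textsc{coN2ExpTime}. Their
algorithms search for a pair of bisimilar models. If there is no such pair,
an interpolant exists by compactness, which says nothing about its size, and
they posed the size as an open problem. It matters for the applications they
describe. Whoever separates positive from negative data examples, or adds a
definition to an ontology, needs the formula itself.

We give a constructive version of their theorem with optimal bounds. Let
$\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A bound is \emph{$k$-fold
exponential} if it has the form $\exp_k(n^{O(1)})$, where $n$ is the length
of the input. We call it \emph{optimal} if for every $n$ there is an input of
length $n^{O(1)}$ that has a solution, and all its solutions measure at least
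$\exp_k(n)$. The \emph{DAG size} of a formula is the number of its distinct
subformulas.

\begin{theorem}\label{thm:main}
(i) If a GF-interpolant or explicit GF-definition exists, then there is one
of five-fold exponential length and of four-fold exponential quantifier depth
and DAG size. If arities are bounded by a constant $c\geq3$, then there is
one of four-fold exponential length and of three-fold exponential quantifier
depth and DAG size. All these bounds are optimal.

(ii) If an \FOt-interpolant or explicit \FOt-definition exists, then there is
one of four-fold exponential length and three-fold exponential quantifier
depth. Both bounds are optimal, already for definitions under equality-free
sentences that may use all symbols other than the defined one.

The formulas can be computed within the bounds stated for their length, and
the DAGs in (i) within the bounds stated for their size.
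\end{theorem}

Writing down an interpolant is therefore much harder than deciding that it
exists. For GF, its quantifier depth alone can be exponential in the running
time of the decision procedure. In the guarded negation fragment GNF, which
has the CIP, interpolants have doubly exponential DAG size~\cite{BtCV}. Jung
and Wolter observed that GF is at least one exponential worse. By
Theorem~\ref{thm:main}, the difference is exactly two exponentials.

For the upper bounds, we attach to each tuple a definable set of types that
it might have, and shrink this set round by round. Each set changes rarely,
so its whole history has a short description, and later rounds need to inspect
only histories. After enough rounds, the sets that stay unchanged for a long
time can be assembled into bisimilar models. For \FOt, the rounds also depend
on information exchanged between a model of $\varphi$ and a model of
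$\neg\psi$. The lower bounds all come from one construction. We force a
binary tree whose height is comparable to the number of sets of types, and we
force every definition to follow a depth-first traversal of this tree. The
definition has to double in length at every leaf.

\section{Related Work}

Interpolant existence in logics without the CIP is surveyed
in~\cite{KWZsurvey}. It has been studied for description logics with nominals
and role inclusions~\cite{AJMOW}, and the complexity bounds of~\cite{JW} have
been extended to equality-free \FOt~\cite{KWZ}.

The closest work on size is by Jung, Ko{\l}odziejski, and Wolter. They
construct $\mathcal{ALC}$-interpolants of elementary size under
$\mathcal{ALCH}$- and $\mathcal{ALCQ}$-ontologies~\cite{JKW25}. For hybrid
modal logics they give a four-fold exponential construction and, in the
presence of the universal modality, a three-fold exponential lower
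bound~\cite{JKW26}. We follow~\cite{JKW25} in maintaining one formula per
type, and~\cite{JKW26} in combining case distinctions on the two models by
disjunctions and conjunctions. Size bounds are also known for
GNF~\cite{BtCV} and for many modal logics~\cite{tCKW}, whereas no recursive
bound exists for full first-order logic~\cite{Friedman}.

Several other tools are borrowed. Our model constructions adapt the mosaics
of~\cite{JW} and the kings of~\cite{GKV,JW}. We turn a communication protocol
into a formula as Karchmer and Wigderson do~\cite{KW}. In the lower bounds,
the use of a triangle to obtain bisimilar elements with different counter
values is from~\cite{JW}, as is the idea of encoding auxiliary symbols through
the defined one. Counters on pairs of elements go back to
Gr\"adel~\cite{Gr}. Our count of quantifiers is in the spirit of formula size
games~\cite{AI}.

\section{Preliminaries}

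Signatures contain only relation symbols. Formulas may use equality, $\top$,
and $\bot$, and $\forall$ abbreviates $\neg\exists\neg$. In GF, quantifiers
have the form $\exists\zbf(\alpha\wedge\lambda)$, where $\alpha$ is an atom,
possibly an equality, that contains $\zbf$ and all free variables of
$\lambda$. In \FOt, the only variables are $x$ and $y$. For a logic $\Lmc$,
we write $\Lmc(\tau)$ for its formulas over $\tau$. The set of components of
a tuple $\abf$ is $[\abf]$. Substructures are always induced.

A subset of a structure is \emph{$\tau$-guarded} if it is a singleton or
equals $[\abf]$ for a fact $R(\abf)$ with $R\in\tau$. A
\emph{GF$(\tau)$-bisimulation} between $\Amf$ and $\Bmf$ is a set $I$ of
partial $\tau$-isomorphisms between subsets of $\tau$-guarded sets in which
every $p\in I$ has the following back-and-forth property. Each $\tau$-guarded
set of $\Amf$ is the domain of some $p'\in I$ that agrees with $p$ where both
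are defined, and symmetrically for $\Bmf$ and the inverse maps. We write
$\Amf,\abf\sim_{\mathrm{GF},\tau}\Bmf,\bbf$ if $\abf\mapsto\bbf$ is a partial
$\tau$-isomorphism with this property for some such $I$.

An \emph{$\FOt(\tau)$-bisimulation} is a non-empty relation
$I\subseteq\dom(\Amf)\times\dom(\Bmf)$ such that, for all $(a,b)\in I$ and
$a'\in\dom(\Amf)$, there is $(a',b')\in I$ for which $(a,a')\mapsto(b,b')$ is
a partial $\tau$-isomorphism, and symmetrically. For tuples of length at most
two, $\Amf,\abf\sim_{\FOt,\tau}\Bmf,\bbf$ means that $\abf\mapsto\bbf$ is a
partial $\tau$-isomorphism contained in such a relation. For both logics
$\Lmc$, tuples related by $\sim_{\Lmc,\tau}$ satisfy the same
$\Lmc(\tau)$-formulas; see~\cite[Lemma~1]{JW}.

\section{Interpolants and Explicit Definitions}

Let $\Lmc$ be GF or \FOt. An \emph{$\Lmc$-interpolant} for $\Lmc$-formulas
$\varphi(\xbf),\psi(\xbf)$ with shared signature $\tau$ is an
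$\Lmc(\tau)$-formula $\theta(\xbf)$ with $\varphi\models\theta$ and
$\theta\models\psi$. An \emph{explicit $\Lmc(\tau)$-definition} of an
$\Lmc$-formula $\chi(\xbf)$ under an $\Lmc$-sentence $\Theta$ is an
$\Lmc(\tau)$-formula $\theta(\xbf)$ with
$\Theta\models\forall\xbf(\chi\leftrightarrow\theta)$. Two formulas are
\emph{jointly $\Lmc(\tau)$-consistent} if they are satisfied by tuples related
by $\sim_{\Lmc,\tau}$.

\begin{lemma}[{\cite[Lemmas~2 and~4]{JW}}]\label{lem:char}
The formulas $\varphi,\psi$ have an $\Lmc$-interpolant iff $\varphi,\neg\psi$
are not jointly $\Lmc(\tau)$-consistent, for $\tau$ their shared signature.
The formula $\chi$ has an explicit $\Lmc(\tau)$-definition under $\Theta$ iff
$\Theta\wedge\chi$ and $\Theta\wedge\neg\chi$ are not jointly
$\Lmc(\tau)$-consistent.
\end{lemma}

For definitions we may assume that all symbols of $\tau$ occur in $\Theta$ or
$\chi$, since the others can be taken to be empty. Let $\Theta',\chi'$ result
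from renaming the symbols outside $\tau$ to fresh ones. The explicit
definitions of $\chi$ are then exactly the interpolants for
$\Theta\wedge\chi$ and $\Theta'\rightarrow\chi'$; this is the reduction
of~\cite[Lemma~3]{JW}. So we prove upper bounds for interpolants and lower
bounds for definitions. In the upper bounds we may add dummy free variables,
since these can afterwards be quantified existentially in the interpolant.
(For GF we do so only for sentences, with the guard $x=x$.)

\section{The Size of GF-Interpolants}\label{sec:gf}

This section establishes Theorem~\ref{thm:main}~(i).

\subsection{Upper Bounds}

Fix GF-formulas $\varphi(\xbf),\psi(\xbf)$ of total length $n$, with $\xbf$
non-empty and with shared signature $\tau$. For each subformula
$\chi=\exists\zbf(\alpha\wedge\lambda)$ with free variables $\ybf$, take a
fresh symbol $P_\chi$ of arity $|\ybf|$, possibly zero. Let $\sigma$ consist
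of these symbols and those of $\varphi,\psi$. For a subformula $\lambda$,
obtain the quantifier-free formula $\lambda^*$ by replacing each maximal
quantified subformula $\chi$ with $P_\chi(\ybf)$. A $\sigma$-structure is
\emph{correct} if each $P_\chi(\ybf)$ is equivalent to $\chi$ in it.

A \emph{type} is a $\sigma$-structure $t$ with at most $n$ elements, possibly
none, that satisfies all sentences
$\forall\ybf\zbf(\alpha\wedge\lambda^*\rightarrow P_\chi(\ybf))$. A
\emph{demand} of $t$ is a fact $P_\chi(\bbf)$ of $t$ with $[\bbf]=\dom(t)$.
A type \emph{meets} this demand if it extends $t$ and satisfies
$\exists\zbf(\alpha\wedge\lambda^*)$ at $\bbf$. In a correct structure, all
substructures with at most $n$ elements are types, and their demands are met
by such substructures. Conversely, suppose that a structure is the union of a
family of substructures that are types, that this family is closed under
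substructures, and that every demand of a member is met by a member. Then the
structure is correct. This follows by induction on $\chi$, since every tuple
satisfying a guard lies in a member.

A \emph{mosaic} is a pair $(\Hmf,\Phi)$. Here $\Hmf$ is a $\tau$-structure
with at most $n$ elements, and $\Phi$ is a set of types, closed under
substructures, whose $\tau$-reducts are substructures of $\Hmf$. Its
\emph{restriction} to $X\subseteq\dom(\Hmf)$ consists of the substructure on
$X$ and the types whose domain is contained in $X$. The mosaic is
\emph{saturated} if, for every $\tau$-guarded set $g$ of $\Hmf$, every
$t\in\Phi$ with $\dom(t)\subseteq g$ extends to a type in $\Phi$ with domain
$g$. An isomorphism-closed class $\Mmc$ of saturated mosaics is \emph{closed}
if the following holds for all $(\Hmf,\Phi)\in\Mmc$ and $t\in\Phi$: every
demand of $t$ is met by a type of some mosaic in $\Mmc$ that has the same
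restriction to $\dom(t)$ as $(\Hmf,\Phi)$.

\begin{lemma}\label{lem:construct}
Let $\Mmc$ be closed and $(\Hmf,\Phi)\in\Mmc$. If $t_1,t_2\in\Phi$ have domain
$[\bbf]$, $t_1\models\varphi^*(\bbf)$, and $t_2\models\neg\psi^*(\bbf)$, then
$\varphi,\psi$ have no GF-interpolant.
\end{lemma}

\begin{proof}
Start with $(\Hmf,\Phi)$. For every type $t$ of a mosaic used so far and
every demand of $t$, attach a mosaic from $\Mmc$ that meets it, using fresh
elements outside $\dom(t)$. Let $(\Hmf^\infty,\Phi^\infty)$ be the union after
$\omega$ stages. Attached mosaics agree on their overlap, so each mosaic used
is the restriction of this union to its domain. Every $\tau$-guarded set lies
in one of them. Hence the union is saturated, and every demand of a type in
$\Phi^\infty$ is met in $\Phi^\infty$.

For $i=1,2$, build a $\sigma$-structure $\Bmf_i$, a map
$f\colon\dom(\Bmf_i)\to\dom(\Hmf^\infty)$, and a family of subsets called
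bags. The family is closed under subsets, and $f$ maps each bag isomorphically
onto a type in $\Phi^\infty$. Start with a copy of $t_i$. Whenever a bag is
mapped onto $t$ and $t'\in\Phi^\infty$ extends $t$, extend the bag by fresh
elements to a copy of $t'$. The limit $\Bmf_i$ is correct. So the copies
$\bbf_i$ of $\bbf$ satisfy $\varphi$ and $\neg\psi$, respectively.

The restrictions of $f$ to bags are partial $\tau$-isomorphisms, and every
$\tau$-guarded set of $\Bmf_i$ is a bag. This gives the forth property. For
the back property, let $b$ be a bag and let $g$ be $\tau$-guarded in
$\Hmf^\infty$. By saturation, the type of the bag $b\cap f^{-1}(g)$ extends to
a type with domain $g$, so this bag is contained in one that is mapped onto
$g$. Thus $\Bmf_i,\bbf_i\sim_{\mathrm{GF},\tau}\Hmf^\infty,\bbf$ for $i=1,2$,
and no GF$(\tau)$-formula separates $\bbf_1$ from $\bbf_2$.
\end{proof}

A \emph{history} of length $j$ is a tuple
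$h=(\Hmf;\Phi_0\supseteq\dots\supseteq\Phi_j)$ in which each $(\Hmf,\Phi_i)$
is a mosaic. Histories are restricted componentwise. We define \emph{legal}
histories by induction on the length. All histories of length $0$ are legal.
A history $h$ of length $j$ \emph{supports} a type $t$ if every demand of $t$
is met by a type in the last set of some legal history of length $j$ that has
the same restriction to $\dom(t)$ as $h$. A history $(h,\Phi_{j+1})$ is legal
if $h$ is legal and every $t\in\Phi_{j+1}$
\begin{itemize}
\item[(L1)] extends to a type in $\Phi_j$ with domain $g$, for each
$\tau$-guarded $g\supseteq\dom(t)$, and
\item[(L2)] is supported by $h$.
\end{itemize}
Let $T$ be the number of $\sigma$-structures whose domain is a subset of
$\{1,\dots,n\}$. Up to isomorphism, there are at most $G=T2^T$ mosaics. Set
\[
K=(T+2)^{G+2},\qquad N=T(K+2)^{T+1}.
\]
A history changes at most $T$ times. It is determined by $\Hmf$, its length,
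and the time at which each type leaves. So there are at most $N$ histories of
length at most $K$, up to isomorphism, and the legal ones can be listed in
time $N^{O(1)}$.

\begin{lemma}\label{lem:long}
There is a closed class $\Mmc$ such that every legal history
$(\Hmf;\Phi_0,\dots,\Phi_K)$ has $(\Hmf,\Phi_i)\in\Mmc$ for some $i$.
\end{lemma}

\begin{proof}
Let $\ell_r=(T+2)^r$. Let $\Mmc_r$ contain the mosaics $(\Hmf,\Phi)$ for which
some legal history on $\Hmf$ has $\Phi_p=\Phi_q=\Phi$ with $q-p\geq\ell_r$.
These mosaics are saturated by (L1). The classes $\Mmc_r$ decrease, so
$\Mmc_r=\Mmc_{r+1}$ for some $r\leq G$. Call this class $\Mmc$.

To see that $\Mmc$ is closed, take $(\Hmf,\Phi)\in\Mmc_{r+1}$ with its history
and its interval $[p,q]$, and take a demand of some $t\in\Phi$. By (L2), there
is a legal history $h'$ of length $q-1$ that agrees with the given one on
$\dom(t)$, and all its sets contain a type that meets the demand. We have
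$q-1-p\geq(T+1)\ell_r$, so $h'$ is constant on a subinterval of $[p,q-1]$ of
length $\ell_r$. Its value there is the required mosaic in $\Mmc_r$.

Likewise, a legal history of length $K$ is constant on an interval of length
$\ell_{G+1}$, and $\Mmc_{G+1}\subseteq\Mmc$.
\end{proof}

We next read histories off an arbitrary $\tau$-structure $\Amf$. We define
sets $\Phi_0(\Amf)\supseteq\Phi_1(\Amf)\supseteq\cdots$ of types. For a set
$X$ of at most $n$ elements, let $h_j(X)$ be the restriction of
$(\Amf;\Phi_0(\Amf),\dots,\Phi_j(\Amf))$ to $X$. The set $\Phi_0(\Amf)$
contains all types whose $\tau$-reduct is a substructure of $\Amf$. A type in
$\Phi_j(\Amf)$ belongs to $\Phi_{j+1}(\Amf)$ if each of its substructures $s$
\begin{itemize}
\item[(a)] extends to a type in $\Phi_j(\Amf)$ with domain $g$, for each
$\tau$-guarded set $g\supseteq\dom(s)$ of $\Amf$, and
\item[(b)] is supported by $h_j(\dom(s))$.
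\end{itemize}

\begin{lemma}\label{lem:define}
The following hold for all $j\leq K$.
\begin{enumerate}
\item Every $h_j(X)$ is legal.
\item If $\Amf$ is the $\tau$-reduct of a correct structure $\Amf'$, then all
substructures of $\Amf'$ with at most $n$ elements belong to $\Phi_j(\Amf)$.
\item For each type $t$ with domain $\{1,\dots,k\}$, there is a
GF$(\tau)$-formula $\theta_t^j(x_1,\dots,x_k)$ which says in every $\Amf$ that
the $x_i$ are distinct and that the copy of $t$ on them is in $\Phi_j(\Amf)$.
These formulas have length $N^{O(K)}$, and a DAG for them can be computed in
time $N^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Point~1 holds because (a) and (b) imply (L1) and
(L2). For Point~2, Condition~(a) is witnessed by the substructure of $\Amf'$
on $g$. For (b), a demand of $s$ is met by the substructure of $\Amf'$ on some
set $X$, and $h_j(X)$ is a legal history as required.

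For Point~3, $\theta_t^0$ is the atomic $\tau$-diagram of $t$. The formula
$\theta_t^{j+1}$ is the conjunction of $\theta_t^j$ and formulas expressing
(a) and (b) for each $s$. Let $\ybf$ be the variables for $\dom(s)$.
Condition~(a) is the conjunction of the formulas
\[
\forall\zbf\Big(\alpha(\ybf,\zbf)\rightarrow\big(\text{$\ybf\zbf$ are pairwise
distinct}\rightarrow\textstyle\bigvee_{s'\text{ extends }s}
\theta^j_{s'}(\ybf,\zbf)\big)\Big),
\]
where $\alpha$ ranges over the $\tau$-atoms that contain all of $\ybf$, and
also over $z=z$ if $\ybf$ is empty. Condition~(b) is a disjunction over the
histories on $\dom(s)$ that support $s$. Each of them is described by a
Boolean combination of atoms and formulas $\theta^i_{s'}$ with $i\leq j$.
We need only $2n$ variables. So each round adds $N^{O(1)}$ subformulas and
multiplies the length by $N^{O(1)}$.
\end{proof}

Let $\theta(\xbf)$ say that $\Phi_K(\Amf)$ contains a type with domain
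$[\xbf]$ that satisfies $\varphi^*(\xbf)$. This is a disjunction of formulas
$\theta^K_t$, each conjoined with equalities among $\xbf$. By
Lemma~\ref{lem:define}~(2), $\varphi\models\theta$. Suppose that a tuple
$\bbf$ satisfies $\theta\wedge\neg\psi$. Then the last set of the legal
history $h_K([\bbf])$ contains a type that satisfies $\varphi^*(\bbf)$ and one
that satisfies $\neg\psi^*(\bbf)$, and so do all its earlier sets. By
Lemmas~\ref{lem:long} and~\ref{lem:construct}, there is no interpolant. Hence
$\theta$ is an interpolant whenever one exists.

We have $K,N\leq\exp_2(O(T))$. The number $T$ is doubly exponential in $n$. It
is singly exponential if arities are bounded, since the arity of $P_\chi$ is
at most that of a guard. This proves the upper bounds in
Theorem~\ref{thm:main}~(i).

\subsection{Lower Bounds}\label{sec:gflower}

We construct a sentence $\Theta$ under which a symbol $A$ is definable, but
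only by very large formulas. The construction uses a counter modulo a power
of two $m$. We assume that $n$ is large, and we set
\[
L=2^{2^m}.
\]

\subsubsection{Bounded Arity}

Let $m=2^n$. The signature $\tau$ consists of the unary symbols
$\st{Root},F,B,C$ and the binary symbols $S,D_0,D_1,W,E_0,E_1,R$. All other
symbols are called \emph{private}. A \emph{direction} $d$ is a binary symbol
of $\tau$ or its converse, and $d^-$ is the opposite direction. A
\emph{$D$-edge} is a $D_0$-edge or a $D_1$-edge. The sentence $\Theta$ is the
conjunction of the universal closures of the following three groups of
formulas. Each is easily put in guarded form.

\medskip\noindent\textbf{The tree.}
An element of $A$ lies on a triangle and has a binary tree below it. Two
further triangles are attached to each leaf.
\begin{align}
A(x)&\rightarrow\st{Root}(x)\wedge\exists y\,(D_0(x,y)\wedge G(y))\notag\\
G(x)&\rightarrow\textstyle\big(\bigwedge_{i=0,1}\exists y\,(D_i(x,y)\wedge
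G(y))\big)\vee\exists y\,(W(x,y)\wedge G'(y))\notag\\
A(x)&\rightarrow\exists yz\,(O(x,y,z)\wedge S(x,y)\wedge S(y,z)\wedge S(z,x))
\label{eq:tri1}\\
G'(x)&\rightarrow\exists yz\,(O(x,y,z)\wedge E_i(x,y)\wedge R(y,z)\wedge
E_i(x,z))\qquad(i=0,1)\label{eq:tri2}
\end{align}

\noindent\textbf{The labels.}
The symbols $F,B,C$ stand for first position, bit, and carry. A sequence of
truth values $(F_i,B_i,C_i)$ is \emph{valid} if $F_0=C_0=1$ and, wherever the
indices exist,
\begin{gather}
C_{i+1}=F_{i+1}\vee(B_i\wedge C_i),\qquad B_i\wedge C_i\wedge F_{i+1}=0,
\tag{H}\\
F_{i+m}=F_i,\qquad B_{i+m}=B_i\oplus C_i.\tag{V}
\end{gather}
No valid sequence is infinite. Indeed, let $k\leq m$ be the least positive
index with $F_k=1$. Then the blocks of $k$ positions starting at
$0,m,2m,\dots$ hold a binary number that is incremented from block to block
and never overflows. On the other hand, writing $0,\dots,2^m-2$ with $m$ bits
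each gives a valid sequence $\lambda_0,\lambda_1,\dots$ of length
$m(2^m-1)>2^m+m$.

We use $n$ private unary symbols to give each element a counter value
$\cnt(x)\in\mathbb Z_m$. Let $\st{Succ}(x,y)$ and $\st{Last}(x)$ be
quantifier-free formulas for $\cnt(y)=\cnt(x)+1$ and $\cnt(x)=m-1$. We require
\[
\st{Root}(x)\rightarrow F(x)\wedge C(x),\qquad
S(x,y)\wedge\st{down}(x)\rightarrow\st{Succ}(x,y).
\]
For every $D$-edge $(x,y)$ we require (H), $\st{Succ}(x,y)$, and
\begin{align*}
\st{Last}(x)\rightarrow{}&(F'(x)\leftrightarrow F(x))\wedge
(B'(x)\leftrightarrow B(x))\wedge{}\\
&(F'(y)\leftrightarrow F(x))\wedge(B'(y)\leftrightarrow(B(x)\oplus C(x))),\\
\neg\st{Last}(x)\rightarrow{}&(F'(y)\leftrightarrow F'(x))\wedge
(B'(y)\leftrightarrow B'(x)).
\end{align*}
On an infinite $D$-path, this enforces (V) at each position $i$ whose counter
value is $m-1$.

\medskip\noindent\textbf{The traversal.}
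The private unary symbols
$\st{down},\st{mid},\st{up},\st c_0,\st c_1,\st{out},\st{back}$ are called
\emph{states}. We partition them into \emph{groups}: $\{\st c_0,\st c_1\}$ is
a group, and the other groups are singletons. The following table assigns to
some directions $d$ a \emph{rule} $(q,d,Q)$ with a source state $q$ and a
target group $Q$.
\[
\begin{array}{c|cccccccccc}
d&S&D_0&D_0^-&D_1&D_1^-&W&E_i&R&E_i^-&W^-\\\hline
q&\st{down}&\st{down}&\st{up}&\st{mid}&\st{up}&\st{down}&\st c_i&\st{out}&
\st{back}&\st{up}\\
Q&\st{down}&\st{down}&\st{mid}&\st{down}&\st{up}&\st c_0,\st c_1&\st{out}&
\st{back}&\st{up}&\st{up}
\end{array}
\]
Each direction has at most one rule. Moreover, no step is immediately
reversed:
\begin{itemize}
\item[(NR)] the source of the rule for $d^-$ is not in the target of the rule
for $d$.
\end{itemize}
For every rule we require $q(x)\wedge d(x,y)\rightarrow\bigvee_{q'\in Q}q'(y)$.
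Finally, we add
\[
\st{Root}(x)\wedge\neg A(x)\rightarrow\st{down}(x),\qquad
\st{Root}(x)\rightarrow\neg\st{mid}(x).
\]
This completes $\Theta$. It has length $n^{O(1)}$ and maximal arity three.

\begin{lemma}\label{lem:definable}
$A(x)$ has an explicit GF$(\tau)$-definition under $\Theta$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:char} gives two models of $\Theta$ with elements
$a\sim b$ such that $A$ holds at $a$ and fails at $b$. We use only that $\sim$
preserves the unary symbols of $\tau$ and that a step in any direction in the
first model can be matched in the second.

The element $b$ satisfies $\st{Root}$, and hence $\st{down}$. Matching $k$
turns around the $S$-triangle at $a$ gives an element $b_k\sim a$ with counter
value $\cnt(b)+3k$. Since $m$ is a power of two, all values occur. Suppose
that an infinite $D$-path starts at $a$. Given $i$, match this path from a
$b_k$ with $\cnt(b_k)+i=m-1$. This shows that its labels satisfy (V) at $i$.
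So they form an infinite valid sequence, which is impossible.

We can therefore use well-founded induction on the elements $x$ of $G$ that
are reachable from $a$ along $D$-edges. We show that if $x$ is bisimilar to an
element in $\st{down}$, then it is bisimilar to an element in $\st{up}$.
Suppose first that $x$ has $D_i$-successors $x_i$ in $G$. By the rules and the
induction hypothesis, we find in turn elements bisimilar to
$x_0,x_0,x,x_1,x_1,x$ that satisfy
$\st{down},\st{up},\st{mid},\st{down},\st{up},\st{up}$. Otherwise $x$ has a
$W$-successor $x'$ in $G'$, and $x'$ is bisimilar to an element in some
$\st c_i$. Match the steps $E_i,R,E_i^-$ around the triangle~\eqref{eq:tri2},
and then the step $W^-$ back to $x$. The element reached satisfies $\st{up}$.

Apply this to the $D_0$-successor of $a$ in $G$, and then step back to $a$. We
obtain an element that satisfies both $\st{Root}$ and $\st{mid}$, a
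contradiction.
\end{proof}

We now build a finite model of $\Theta$ in which $A$ is hard to define. We
start with a $\tau$-structure $\Fmf$, whose elements we call \emph{nodes}.
\begin{itemize}
\item There is a directed $S$-triangle $r,r',r''$. Only $r$ satisfies
$\st{Root}$.
\item The $D_0$-successor of $r$ is the top of a full binary tree of height
$2^m$, with $D_0$ and $D_1$ leading to the left and right children. Its leaves
are numbered $1,\dots,L$ from left to right. The nodes at $D$-distance
$i\geq0$ from $r$ are labelled $\lambda_i$.
\item Each leaf has one $W$-successor, its \emph{hub}. Each hub has two
$E_0$-successors and two $E_1$-successors, its four \emph{tips}. Hubs and tips
inherit the number of their leaf.
\item $R$ is a strict linear order on all tips, and no $R$-edge leads to a tip
with a larger number.
\end{itemize}
There are no loops, and any two nodes are joined by at most one edge.

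Next we let states carry time stamps, which count the leaves visited. For a
node $v$ and a state $q$, define a set $I(v,q)$ of admissible stamps. On the
triangle, $I(v,\st{down})=\{0\}$. If $v$ is a tree node whose subtree has the
leaves $a+1,\dots,b$, then $I(v,\st{down})=[a,L]$, $I(v,\st{up})=[b,L]$ and,
unless $v$ is a leaf, $I(v,\st{mid})=[(a+b)/2,L]$. At a hub with number $i$,
the states $\st c_0,\st c_1,\st{up}$ admit the stamps $[i,L]$, and so do
$\st{out},\st{back}$ at a tip with number $i$. All other sets are empty.
Inspection of the rules shows:
\begin{itemize}
\item[(P)] if $(q,d,Q)$ is a rule, $d(v,v')$ holds, $j\in I(v,q)$, and $j<L$,
then $j+|Q|-1\in I(v',q')$ for all $q'\in Q$.
\end{itemize}
Note that at the top of the tree, $\st{up}$ admits only the stamp $L$.

The $\tau$-structure $\Emf$ consists of all pairs $e=(v,s)$ where $s$ is a
partial function on states with $s(q)\in I(v,q)$. We say that $e$ lies
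\emph{over} $v$, and give it the unary symbols of $v$. For a group $Q$, let
$s(Q)$ be the largest value of $s$ on $Q$, or $-1$ if there is none. The pair
$((v,s),(v',s'))$ \emph{respects} a rule $(q,d,Q)$ if $s(q)$ is undefined or
\[
s'(Q)\geq s(q)+|Q|-1 .
\]
We let $d(e,e')$ hold if $d$ holds between their nodes, $(e,e')$ respects the
rule for $d$, and $(e',e)$ respects the rule for $d^-$. A missing rule is
always respected.

Finally, $\Bmf$ has domain $\dom(\Emf)\times\mathbb Z_m$ and inherits the unary
symbols of $\Emf$. For a binary symbol $d\in\tau$, each edge $d(e,e')$ gives
edges from $(e,k)$ to $(e',k+\delta)$ for all $k$. Here $\delta=1$ if $d$ is
$D_0$ or $D_1$, or if $d=S$ and $e$ has a stamp for $\st{down}$. Otherwise
$\delta=0$. For every direction $d$, the $d$-neighbours of $(e,k)$ project
onto the $d$-neighbours of $e$.

The structure $\Bmf$ expands to a model of $\Theta$. The element $((v,s),k)$
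gets the counter value $k$ and the states on which $s$ is defined. If $v$ has
$D$-distance $i$ from $r$, then $F',B'$ get the values of $F,B$ in
$\lambda_{i+m-1-k}$. The symbols $A$, $G$, $G'$ hold at the elements with
$s=\emptyset$ over $r$, the tree nodes, and the hubs, respectively. Elements
with $s=\emptyset$ provide the required successors and triangles, and $O$
holds on these triangles.

Exactly two elements of $\Emf$ lie over $r$, namely $r^+=(r,\emptyset)$ and
$r^-=(r,\{\st{down}\mapsto0\})$. A definition of $A$ must distinguish their
copies in $\Bmf$. As $\tau$ is binary, a GF$(\tau)$-formula with one free
variable becomes an $\FOt(\tau)$-formula by renaming variables. So it suffices
to consider \FOt.

Let $\|\chi\|$ be the number of quantifier occurrences in $\chi$. Call $\chi$
\emph{small} if $\|\chi\|<2^{L-1}$ or its quantifier depth is at most $L$.
Subformulas of small formulas are small. For $e=(v,s)$ and $j\in I(v,q)$, let
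$e^{q,j}$ result from $e$ by setting the stamp of $q$ to $j$, unless it is
already at least $j$.

\begin{lemma}\label{lem:count}
Let $\chi(x)$ be a small $\FOt(\tau)$-formula.
\begin{enumerate}
\item The truth value of $\chi$ at $(e,k)$ in $\Bmf$ depends only on $e$.
\item Let $e$ lie over $v$, let $Q$ be a group, and let $j$ be admissible for
the states of $Q$ at $v$. If $\chi$ distinguishes $e$ from $e^{q,j}$ for
$\nu\geq1$ states $q\in Q$, then $2\|\chi\|\geq\nu\,2^{L-j}$ and $\chi$ has
quantifier depth greater than $L-j$.
\end{enumerate}
In particular, $\chi$ does not distinguish $r^+$ from $r^-$.
\end{lemma}

\begin{proof}
The last statement follows from Point~2 with $j=0$. We prove both points by
induction on $\chi$. Atoms in $x$ depend only on the node. The Boolean cases
are immediate, because elements distinguished by a Boolean combination are
distinguished by one of its components.

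Let $\chi=\exists y\,\beta(x,y)$. Then $\beta$ is a Boolean combination of
atoms and of quantified formulas with at most one free variable. Let
$\Gamma_y$ list the occurrences of the latter in which $y$ is free, and let
$\Gamma_x$ list the others. Thus $\|\chi\|=1+\|\Gamma_x\|+\|\Gamma_y\|$. A
witness for $\chi$ at an element is the element itself, or a $d$-neighbour for
some direction $d$, or else we call it \emph{remote}. Remote witnesses can be
transferred:
\begin{itemize}
\item[$(\dagger)$] if $b$ is remote from $a$, and $a'$ lies over the same node
as $a$, then there is $b'$ such that $(a,b)$ and $(a',b')$ satisfy the same
atoms, and $b,b'$ agree on $\Gamma_y$.
\end{itemize}
Indeed, if $b=(e,k)$ and $a'=(e',k')$, take $b'=(e,k'+2)$. Point~1 follows from
$(\dagger)$, the induction hypothesis, and the fact that neighbours in $\Bmf$
project onto neighbours in $\Emf$. From now on we speak of elements of $\Emf$.

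Point~2 is trivial for $j=L$, so let $j<L$. By induction, $\Gamma_x$ accounts
for those $q$ for which one of its members distinguishes $e$ from $e^{q,j}$.
Let $Q'$ contain the remaining $q\in Q$ for which $\chi$ distinguishes them,
and assume $Q'\neq\emptyset$. It suffices to prove
\begin{equation}\label{eq:goal}
2\|\Gamma_y\|\geq|Q'|\,2^{L-j},\quad\text{and some member of $\Gamma_y$ has
depth at least $L-j$.}
\end{equation}
For $q\in Q'$, the formula $\chi$ holds at exactly one of $e$ and $e^{q,j}$,
and by $(\dagger)$ it has no remote witness there.

\smallskip
\emph{Case 1: $\chi$ holds at $e$.} Fix a witness. If it is the element
itself, then $\Gamma_y$ distinguishes $e$ from $e^{q,j}$ for all $q\in Q'$,
and induction gives~\eqref{eq:goal}. So let the witness be a $d$-neighbour
$f$. For $q\in Q'$, it is not a $d$-neighbour of $e^{q,j}$. Raising the stamp
of $q$ in $e$ can violate only the rule for $d$, and only if its source is $q$.
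Hence $Q'=\{q\}$, and this rule has the form $(q,d,Q'')$.

Let $j'=j+|Q''|-1$ and $q'\in Q''$. The element $f^{q',j'}$ exists by (P), and
it is a $d$-neighbour of $e^{q,j}$: the rule for $d$ is respected by the choice
of $j'$, and the rule for $d^-$ is still respected by (NR). It is not a
witness, so $\Gamma_y$ distinguishes it from $f$. This holds for every
$q'\in Q''$. Induction gives
$2\|\Gamma_y\|\geq|Q''|\,2^{L-j'}=2^{L-j}$, and a member of depth greater than
$L-j'\geq L-j-1$.

\smallskip
\emph{Case 2: $\chi$ fails at $e$.} If each $e^{q,j}$ with $q\in Q'$ is its own
witness, we conclude as at the start of Case~1. Otherwise, for some $q\in Q'$,
a $d$-neighbour $f$ of $e^{q,j}$ is a witness. It is not a $d$-neighbour of
$e$. The pair $(e,f)$ respects the rule for $d$, so $(f,e)$ violates the rule
for $d^-$, while $(f,e^{q,j})$ respects it. This rule is therefore of the form
$(p,d^-,Q)$, and $f$ has a stamp $i$ for $p$ with $i+|Q|-1\leq j$.

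Remove this stamp from $f$ to obtain $g$. By (NR), $g$ is a $d$-neighbour of
$e$. It is not a witness, so $\Gamma_y$ distinguishes $g$ from $g^{p,i}=f$.
Induction gives $2\|\Gamma_y\|\geq2^{L-i}\geq|Q|\,2^{L-j}$, and a member of
depth greater than $L-j$.
\end{proof}

So no definition of $A$ is small. Every definition has length at least $2^L$
and quantifier depth greater than $L$, and hence DAG size greater than $L$.
Since $L=\exp_3(n)$, this proves the lower bounds for arity three.

\subsubsection{General Case}

Let $m=2^{2^n}$, so that $L=\exp_4(n)$. In $\Theta$, replace each variable $x$
by a pair $\xbf=x_0x_1$ and double all arities. Only the counter needs a new
implementation. For $x_0\neq x_1$, the tuples $\ubf\in\{x_0,x_1\}^n$ address
$2^n$ bit positions, and the private atom $Z(\xbf,\ubf)$ gives the
corresponding bit of $\cnt(\xbf)$. We make $\st{Succ}$ and $\st{Last}$ private
symbols. Further private symbols $Y_c$, for $c\in\{0,1\}$, record that the
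carry $c$ enters a position. We add the following formulas, for all $k<n$:
\begin{align*}
\st{Succ}(\xbf,\ybf)&\rightarrow x_0\neq x_1\wedge y_0\neq y_1\wedge
Y_1(\xbf,\ybf,x_0^n,y_0^n)\\
Y_c(\xbf,\ybf,\ubf,\vbf)&\rightarrow
\big(Z(\ybf,\vbf)\leftrightarrow(Z(\xbf,\ubf)\oplus c)\big)\\
Y_c(\xbf,\ybf,\ubf x_0x_1^k,\vbf y_0y_1^k)&\rightarrow
Y_{c'}(\xbf,\ybf,\ubf x_1x_0^k,\vbf y_1y_0^k)\\
Y_c(\xbf,\ybf,x_1^n,y_1^n)&\rightarrow(\st{Last}(\xbf)\leftrightarrow c').
\end{align*}
Here $c'$ is the conjunction of $c$ and the bit of $\cnt(\xbf)$ at the position
in the premise, written out as a case distinction. Each formula is guarded by
its premise, and the total length is $n^{O(1)}$. Now $\st{Succ}(\xbf,\ybf)$
implies that $\cnt(\ybf)=\cnt(\xbf)+1$ modulo $m$, and that
$\st{Last}(\xbf)$ holds iff $\cnt(\xbf)=m-1$. The proof of
Lemma~\ref{lem:definable} thus applies with pairs in place of elements.

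Build $\Bmf$ for the new $m$, and replace each element $b$ by the pair
$((b,0),(b,1))$. With the actual bits and carries, this is a model
$\widehat\Bmf$ of the new sentence. To apply Lemma~\ref{lem:count}, we
translate a definition over $\widehat\Bmf$ into an $\FOt(\tau)$-formula over
$\Bmf$ without adding quantifiers.

First replace all subsentences by their truth values in $\widehat\Bmf$, and
eliminate equality guards by substitution. A \emph{placement} assigns to each
free variable of a subformula a value in $\{x,y\}\times\{0,1\}$. We translate
each subformula relative to a placement, where $x$ and $y$ denote distinct
elements of $\Bmf$ if both are used. An atom becomes an atom, $\top$, or
$\bot$, and Boolean connectives are kept. Consider
$\exists\zbf(\alpha\wedge\lambda)$. The argument positions in $\alpha$ fix the
second coordinate of each variable. They also divide the variables into one or
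two classes with a common first coordinate, and two classes have distinct first
coordinates because $\Bmf$ has no loops. If these requirements conflict with
each other or with the placement, the translation is $\bot$. Otherwise at most
one class contains no free variable. We place this class, if present, on the
unused one of $x,y$, quantify that variable existentially, and translate
$\alpha\wedge\lambda$ under the resulting placement.

The translation of a definition of $A$ distinguishes $r^+$ from $r^-$. So every
definition has length at least $2^L=\exp_5(n)$, and quantifier depth and DAG
size greater than $\exp_4(n)$.

\section{The Size of \FOt-Interpolants}

We turn to Theorem~\ref{thm:main}~(ii).

\subsection{Upper Bound}

For GF, the types of a mosaic could come from unrelated structures. This fails
for \FOt, where any two elements must be linked and some elements cannot be
duplicated. We therefore let a model of $\varphi$ and a model of $\neg\psi$
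tell each other what they realize.

Fix $\varphi(x,y),\psi(x,y)$ of total length $n$ with shared signature $\tau$.
Using fresh unary symbols, write a sentence stating that unique elements
$u_1,v_1$ are marked, that $\varphi(u_1,v_1)$ holds, and that a symbol $Z$ holds
everywhere. Write a second one stating the same for $u_2,v_2$ and $\neg\psi$,
with $Z$ holding nowhere. Let $\chi_1,\chi_2$ be their Scott normal
forms~\cite{GKV}. These have the shape
$\forall x\forall y\,\alpha\wedge\bigwedge_k\forall x\exists y\,\beta_k$ with
$\alpha,\beta_k$ quantifier-free. They have polynomial length and imply the
original sentences, and every model of the original sentence expands to a model
of its normal form. We refer to $\chi_i$ as \emph{side $i$}.

We consider only $x=y$ and the atoms obtained from those of $\chi_1,\chi_2$ by
substitutions $\{x,y\}\to\{x,y\}$. In structures that we build, all other facts
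are false. The \emph{2-type} $\tp(a,b)$ of a pair gives the truth values of
these atoms, and the \emph{type} $\tp(a)$ is $\tp(a,a)$. The \emph{link} of a
pair or 2-type is its restriction to $\tau$ and equality. It is \emph{proper}
if it contains $x\neq y$. Let $T=2^{n^{O(1)}}$ bound the number of 2-types. In
this section a \emph{mosaic} is a set of types. Set
\[
w=(T+T2^T)\,\big(T(T2^T+4)\big)^{16}+1,\qquad K=w^{2^T+2},\qquad
N=(K+2)^{T+T2^T}.
\]
Both $K$ and $N$ are three-fold exponential in $n$.

A \emph{decoration} of a structure assigns to each element $a$ a
\emph{history} $\mu_0(a)\supseteq\dots\supseteq\mu_K(a)$ of mosaics. For
$p\leq j\leq K$, define the \emph{profile}
\[
\prof_{p,j}(a)=\{(l,M)\mid\text{for some $b$, the pair $(a,b)$ has link $l$
and }\mu_p(b)=\mu_j(b)=M\}.
\]
It decreases as $j$ grows. The \emph{$(p,j)$-colour} of $a$ consists of
$\mu_0(a),\dots,\mu_j(a)$ and $\prof_{p,p}(a),\dots,\prof_{p,j}(a)$. Both
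sequences decrease, so there are at most $N$ such colours. Taking $b=a$ shows
that the colour determines the $\tau$-atoms true at $a$.

\medskip\noindent\textbf{The protocol.}
There are rounds $j=0,\dots,K$. In each round, side~1 and then side~2 sends a
message. The \emph{$j$-th message} of a decorated structure is defined as
follows. For $j<K$, it is the set of all $(p,C,\tp(a,b),C')$, where $p\leq j$
and $C,C'$ are the $(p,j)$-colours of $a,b$. For $j=K$, it is the set of all
triples formed by the history of $a$, $\tp(a,b)$, and the history of $b$. A
\emph{transcript} is any sequence of $2(K+1)$ sets of these formats. There are
$2^{N^{O(1)}}$ transcripts.

Fix a transcript. A type $t$ \emph{passes test $(p,j)$ at $a$} if, for every
$b$ in the structure of $a$, one of the two messages of round $j$ contains a
tuple $(p,C,\pi,C')$ in which $C,C'$ are the $(p,j)$-colours of $a,b$, and
$\pi$ has first type $t$ and the same link as $(a,b)$. The \emph{canonical
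decoration} of a structure lets $\mu_0(a)$ contain all types, and sets
\[
\mu_{j+1}(a)=\{t\in\mu_j(a)\mid t\text{ passes test $(p,j)$ at $a$ for all }
p\leq j\}.
\]
For the canonical decoration, $t\in\mu_j(x)$ is expressed by an
$\FOt(\tau)$-formula. Indeed, a colour is described with one more level of
quantifiers than the mosaics in it, and a test is a conjunction of formulas
$\neg\exists y\,(C(x)\wedge l(x,y)\wedge C'(y))$. Each round adds two to the
depth and multiplies the length by $N^{O(1)}$.

A model of $\chi_i$ \emph{follows} the transcript if its messages under the
canonical decoration are those of side $i$. To compute efficiently, we also use
a weaker notion. For $p\leq K$, a \emph{$p$-witness} for side $i$ is a model of
$\chi_i$ with some decoration such that
\begin{itemize}
\item[(W1)] its last message is that of side $i$, and its other messages agree
with those of side $i$ on the tuples with first entry $p$;
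\item[(W2)] for all $a$, we have $\tp(a)\in\mu_K(a)$, and every
$t\in\mu_{j+1}(a)$ passes test $(p,j)$ at $a$, for $p\leq j<K$.
\end{itemize}
A model that follows the transcript is a $p$-witness for every $p$, because
$\tp(a)$ passes all tests at $a$.

\begin{lemma}\label{lem:fo2}
Suppose that both sides of a transcript have $p$-witnesses for all $p$. Suppose
also that, according to the last messages, $(u_1,v_1)$ and $(u_2,v_2)$ have the
same link, $\tp(u_1)\in\mu_K(u_2)$, and $\tp(v_1)\in\mu_K(v_2)$. Then
$\varphi,\neg\psi$ are jointly $\FOt(\tau)$-consistent.
\end{lemma}

Before proving the lemma, we derive the upper bound. Assume that an interpolant
exists. For each transcript $h$, define a formula $\theta_h(x,y)$. If side~1
lacks a $p$-witness for some $p$, let $\theta_h=\bot$. Otherwise, if side~2
lacks one, let $\theta_h=\top$. In the remaining case, the last message of
side~1 determines $\tp(u_1,v_1)$. Let $\theta_h$ say that $(x,y)$ has the link
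of $(u_1,v_1)$, and that $\tp(u_1)\in\mu_K(x)$ and $\tp(v_1)\in\mu_K(y)$ in the
canonical decoration. Then $\theta_h(u_1,v_1)$ holds in every model of $\chi_1$
that follows $h$. By Lemmas~\ref{lem:fo2} and~\ref{lem:char},
$\theta_h(u_2,v_2)$ fails in every model of $\chi_2$ that follows $h$. Set
\[
\theta=\bigvee_{h_0^1}\bigwedge_{h_0^2}\cdots\bigvee_{h_K^1}\bigwedge_{h_K^2}
\theta_{h_0^1h_0^2\cdots h_K^1h_K^2},
\]
where $h_j^i$ ranges over the messages of round $j$. The $j$-th message of a
canonically decorated model depends only on earlier rounds. So a model of
$\chi_1$ can choose its own message at each disjunction, and it follows every
transcript that results. Hence $\varphi\models\theta$. Dually,
$\neg\psi\models\neg\theta$. The interpolant $\theta$ has depth at most $2K$
and length $2^{N^{O(1)}}$, as claimed.

To compute $\theta$ in time $2^{N^{O(1)}}$, we must decide whether a
$p$-witness exists. We use the fact that a satisfiable sentence in Scott normal
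form, of length $s$ and with $k$ symbols of arity at most two, has a model with
$O(s2^k)$ elements~\cite{GKV}. Given a $p$-witness, read each atom as a binary
symbol. With $O(\log N)$ new unary symbols, encode the $(p,K)$-colour of each
element, and give serial numbers to $N^{O(1)}$ elements that realize all tuples
required by (W1). Now state $\chi_i$ and the following:
\begin{itemize}
\item only those combinations of two colours and a 2-type occur that occur in
the given witness;
\item each element has a partner for every entry of the profiles in its colour;
\item each serial number occurs, and numbered elements have their original
colours and 2-types.
\end{itemize}
This is a satisfiable Scott sentence of length $N^{O(1)}$ with $O(\log N)$
symbols, and its models yield $p$-witnesses. So it suffices to search for a
$p$-witness with $N^{O(1)}$ elements.

\begin{proof}[Proof of Lemma~\ref{lem:fo2}]
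We find a time at which all elements that we need are stable, and build
bisimilar models from copies of these elements.

\smallskip\noindent\textbf{Choosing an interval.}
A mosaic $M$ \emph{lives on} $[p,q]$ if some history in the last messages has
$\mu_p=\mu_q=M$. It then lives on all subintervals. Start with $[0,K]$, and cut
the current interval into $w$ pieces of equal length. If more mosaics live on
some piece than on the whole, pass to that piece and repeat. This happens at
most $2^T$ times. We end with an interval $[p,q]$ whose $w$ pieces have length
at least two, such that the same set $\Smc$ of mosaics lives on $[p,q]$ and on
each piece.

Take disjoint $p$-witnesses $\Amf_1,\Amf_2$ for the two sides. A \emph{pair}
always lies within one of them, and a 2-type is \emph{realized} if it is that of
a pair. Because of $Z$, the type of an element determines its side. Write
$a\approx_i b$ if $a,b$ have the same $(p,i)$-colour. By (W1) and (W2), for
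$p\leq i<K$:
\begin{itemize}
\item[$(*)$] if $(a,b)$ is a pair and $t\in\mu_{i+1}(a)$, then some pair
$(a',b')$ with the same link has $\tp(a')=t$, $a'\approx_i a$, and
$b'\approx_i b$.
\end{itemize}

\noindent\textbf{Choosing a time.}
For $M\in\Smc$ and $t\in M$, use $(*)$ to choose an element $e(M,t)$ of type
$t$ with $\mu_p=\mu_{q-1}=M$. Let $\Delta_0$ consist of these elements and
$u_1,v_1,u_2,v_2$. For elements $a,b$ and a 2-type $\pi$, consider all $c$ with
$\tp(a,c)=\pi$. If there are any, let $f_\pi(a,b)$ be one for which
$\{i\in[p,q]\mid c\approx_i b\}$ is largest. These sets are initial segments of
$[p,q]$, so one choice serves all times $i$. Let $\Delta_{k+1}$ contain all
$f_\pi(a,b)$ with $a,b\in\Delta_k$. Then $\Delta_k\subseteq\Delta_{k+1}$ and
$|\Delta_{k+1}|\leq T|\Delta_k|^2$.

The mosaic and profile of an element change at most $T+T2^T$ times in total.
Since $w>(T+T2^T)|\Delta_4|$, there is a piece on which $\mu_i(a)$ and
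$\prof_{p,i}(a)$ are constant for all $a\in\Delta_4$. Fix $j$ such that $j-1$
and $j+1$ lie in this piece. Write $\approx$, $\mu$, and $\prof$ for
$\approx_j$, $\mu_j$, and $\prof_{p,j}$. For $a\in\Delta_4$, we have
$\mu(a)\in\Smc$. By the choice of the $f_\pi$:
\begin{itemize}
\item[(F)] if $a\in\Delta_k$ and $(a,c)$ is a pair, then $\tp(a,c')=\tp(a,c)$
for some $c'\in\Delta_{k+1}$; if $c\approx b\in\Delta_k$, we can also have
$c'\approx b$.
\end{itemize}

\noindent\textbf{Royal mosaics and kings.}
Let $\Lk(M,M')$ contain the proper links $l$ such that every $t\in M$ is the
first type of a realized 2-type with link $l$ and second type in $M'$, and every
$t'\in M'$ is the second type of a realized 2-type with link $l$ and first type
in $M$. Applying $(*)$ in both directions gives, for $p\leq i<K$:
\begin{itemize}
\item[(S)] if $(a,b)$ is a pair with $a\neq b$, and $\mu_i=\mu_{i+1}$ at both
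$a$ and $b$, then its link belongs to $\Lk(\mu_i(a),\mu_i(b))$.
\end{itemize}
A type $t\in M$ is \emph{solitary} in $M$ if no realized 2-type from $t$ to $t$
has its link in $\Lk(M,M)$. By (S), for each such $i$ at most one element of
this type has $\mu_i=\mu_{i+1}=M$. Call $M\in\Smc$ \emph{royal} if it has a
solitary type, and in this case let
\[
X_M=\{a\mid\mu_p(a)=\mu_j(a)=M\}.
\]
A \emph{king} is an element of some $X_M$ that is the only one of its type $t$
in $X_M$. It then equals $e(M,t)$, and so belongs to $\Delta_0$. If $t$ is
solitary in $M$, then $e(M,t)$ is a king.

Let $a\in\Delta_4$ have a royal mosaic $M=\mu(a)$, with solitary type $t$. By
$(*)$, some $a'\approx a$ has type $t$. Both $a'$ and $e(M,t)$ have
$\mu_{j-1}=\mu_j=M$, so they are equal. Thus all such elements $a$ are
$\approx$-equivalent and lie in $X_M$.

\smallskip\noindent\textbf{Samples.}
The \emph{samples} are the sets $P_M=\{a\in\Delta_1\mid\mu(a)=M\}$ for royal
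$M$, which we also call royal, and the sets $\{a\in\Delta_3\mid a\approx b\}$
for $b\in\Delta_2$ with $\mu(b)$ not royal. Distinct samples are disjoint. Each
sample $P$ lies in one $\approx$-class, so $\mu(P)$ and $\prof(P)$ are well
defined. Every $M\in\Smc$ is the mosaic of a sample. The types occurring in $P$
are exactly those in $\mu(P)$: for royal samples this is witnessed by the
$e(M,t)$, and for the others it follows from $(*)$ and (F), with $a=u_1$ or
$a=u_2$ in (F).

For samples $P,P'$, define a set of proper links by
\[
\Lambda(P,P')=\begin{cases}
\{l\text{ proper}\mid(l,M)\in\prof(P)\}&\text{if $P'=P_M$ is royal},\\
\text{the converses of the links in $\Lambda(P',P)$}&\text{if only $P$ is
royal},\\
\Lk(\mu(P),\mu(P'))&\text{if neither is royal}.
\end{cases}
\]

\noindent\textbf{Claim 1.}
\emph{Let $l\in\Lambda(P,P_M)$ and $t\in M$. There is a pair $(a',b')$ with link
$l$ such that $a'$ is in the $\approx$-class of $P$ and $b'\in X_M$ has type
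$t$. If $b'$ is a king, we can take $a'\in P$.}

\smallskip
Choose $a\in P$, in $\Delta_0$ if $P$ is royal and in $\Delta_2$ otherwise.
Since $(l,M)\in\prof_{p,j}(a)=\prof_{p,j+1}(a)$, the element $a$ has link $l$ to
some $b$ with $\mu_p(b)=\mu_{j+1}(b)=M$. Apply $(*)$ to $(b,a)$ and $t$ to
obtain $(b',a')$. If $b'$ is a king, then $b'\in\Delta_0$, and (F) lets us choose
$a'$ in $\Delta_1$ or $\Delta_3$, respectively. This proves the claim.

\smallskip
Applied to two royal samples and a solitary $t$, Claim~1 shows that
$\Lambda(P,P')$ and $\Lambda(P',P)$ are converses of each other. For other
samples this holds by definition. Moreover, every pair of distinct elements
$a\in P$, $b\in P'$ has its link in $\Lambda(P,P')$. This follows from
$P_M\subseteq X_M$ if one of the samples is royal, and from (S) otherwise.

\smallskip\noindent\textbf{The new models.}
The domain of $\Bmf_i$ contains one copy of each king of $\Amf_i$, and countably
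infinitely many copies of every other element of $\Amf_i$ that lies in a sample.
Copies keep their types. The copies of the elements of $P$, on both sides, form
the \emph{block} of $P$.

If $a$ or $b$ is a king, the 2-type between their copies is $\tp(a,b)$. Now let
$a\in P$ and $b\in P'$ be non-kings on the same side. Let $\Pi(a,b)$ contain the
realized 2-types from $\tp(a)$ to $\tp(b)$ whose link is in $\Lambda(P,P')$. This
set is not empty. If $a\neq b$, it contains $\tp(a,b)$. If $a=b$ and $P=P_M$ is
royal, it contains $\tp(a,c)$ for another $c\in X_M$ of the same type. If $a=b$
and $P$ is not royal, it is non-empty because $\tp(a)$ is not solitary.

For any two distinct copies of $a$ and $b$, choose their 2-type from $\Pi(a,b)$
uniformly and independently. With probability one, for all $a,b$, every copy of
$a$ realizes every member of $\Pi(a,b)$ with some copy of $b$. Fix such a choice.
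It has the following property:
\begin{itemize}
\item[(R)] if $a$ is a non-king in a sample, $M$ is royal, and $(a,b)$ is a pair
with $b\in X_M\setminus\{a\}$, then every copy of $a$ realizes $\tp(a,b)$ with an
element of the block of $P_M$.
\end{itemize}
This is clear if $b$ is a king. Otherwise $b_0=e(M,\tp(b))$ is a non-king in
$P_M$, and $\tp(a,b)\in\Pi(a,b_0)$.

\smallskip\noindent\textbf{Claim 2.} \emph{$\Bmf_i\models\chi_i$.}

\smallskip
All 2-types of $\Bmf_i$ occur in $\Amf_i$. So it suffices to show that each copy
of $a\in P$ realizes every proper 2-type $\pi=\tp(a,c)$. If $a$ is a king, then
by (F) we may take $c\in\Delta_1$. So $c$ lies in a sample, and $\pi$ is copied.
Let $a$ be a non-king. By (F), we may take $c\in\Delta_2$ if $P$ is royal, and
$c\in\Delta_4$ otherwise. If $\mu(c)$ is royal, apply (R). If $\mu(c)$ is not
royal but $P$ is, then $c$ lies in a sample and $\pi\in\Pi(a,c)$. If neither is
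royal, take a sample with mosaic $\mu(c)$ and an element $b$ of type $\tp(c)$ in
it. Then $\pi\in\Pi(a,b)$ by (S). This proves the claim.

\smallskip\noindent\textbf{Claim 3.}
\emph{The proper links from any copy of $a\in P$ to the block of $P'$ are exactly
those in $\Lambda(P,P')$.}

\smallskip
No other links occur, by construction. Let $l\in\Lambda(P,P')$. If $a$ is a king,
apply Claim~1 to the converse of $l$ and $t=\tp(a)$. It gives an element of $P'$
to which $a$ has link $l$, and this link is copied. Let $a$ be a non-king. If
$P'=P_M$ is royal, then $a$ has link $l$ to an element of $X_M$, and (R) applies.
If $P'$ is not royal, then some realized 2-type with link $l$ leads from $\tp(a)$
to a type in $\mu(P')$. This holds by Claim~1 if $P$ is royal, and by the
definition of $\Lk$ if it is not. That 2-type belongs to $\Pi(a,b)$ for some
$b\in P'$. This proves the claim.

\smallskip
The types of $u_1,v_1,u_2,v_2$ are realized only once. So they are solitary, and
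these elements are kings. The hypothesis of the lemma and $(*)$ give
$u_1\approx u_2$ and $v_1\approx v_2$. By Claim~3, lying in the same block is an
$\FOt(\tau)$-bisimulation between $\Bmf_1$ and $\Bmf_2$. It relates $u_1$ to
$u_2$ and $v_1$ to $v_2$, and the links of the two pairs are unchanged. Together
with Claim~2, this proves joint consistency.
\end{proof}

\begin{remark}
If $\varphi,\psi$ are equality-free, the interpolant can be made equality-free
within the same bounds. Replacing each element by two indistinguishable twins
preserves $\varphi$ and $\psi$, so we may evaluate $\theta$ in the doubled
structure, at distinct elements. There, $\exists y\,\beta(x,y)$ splits into the
case $y=x$ and the case $y\neq x$. In each case the atom $x=y$ has a fixed value,
and in the second $y$ ranges over twins of all elements. Rewriting all
quantifiers in this way keeps the depth and multiplies the length by $2^{O(K)}$.
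\end{remark}

\subsection{Lower Bound}

We return to the sentence $\Theta$ and the structure $\Bmf$ of
Section~\ref{sec:gflower}, with $m=2^n$. Only~\eqref{eq:tri1}
and~\eqref{eq:tri2} use three variables. Let $\st{Eq}(x,y)$ be a quantifier-free
formula for $\cnt(x)=\cnt(y)$. With private unary symbols $U_1,U_2,V_0,V_1$, we
replace these two axioms by
\begin{align*}
A(x)&\rightarrow\exists y\,(S(x,y)\wedge U_1(y)\wedge\st{Eq}(x,y))\\
U_1(x)&\rightarrow\exists y\,(S(x,y)\wedge U_2(y)\wedge\st{Eq}(x,y))\\
U_2(x)\wedge A(y)\wedge\st{Eq}(x,y)&\rightarrow S(x,y)\\
G'(x)&\rightarrow\exists y\,(E_i(x,y)\wedge V_k(y)\wedge\st{Eq}(x,y))
\qquad(i,k\in\{0,1\})\\
V_0(x)\wedge V_1(y)\wedge\st{Eq}(x,y)&\rightarrow R(x,y)\vee R(y,x).
\end{align*}
The result $\Theta_2$ is an equality-free \FOt-sentence. It
implies~\eqref{eq:tri1} and~\eqref{eq:tri2} without their guards. So the proof of
Lemma~\ref{lem:definable} shows that $A$ has an explicit $\FOt(\tau)$-definition
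under $\Theta_2$.

The structure $\Bmf$ expands to a model of $\Theta_2$. The new symbols hold only
at elements without stamps. The symbols $U_1,U_2$ hold over $r',r''$, and
$V_0,V_1$ hold over the first and second $E_i$-successor of each hub. The last
axiom is true because $R$ linearly orders all tips. By Lemma~\ref{lem:count},
every definition has length at least $\exp_4(n)$ and quantifier depth greater
than $\exp_3(n)$.

It remains to remove the private symbols other than $A$. They are unary, say
$P_1,\dots,P_\ell$ with $\ell=O(n)$. We split each into two shares, neither of
which reveals it. Take fresh binary symbols $H_1,\dots,H_{2\ell}$. Obtain
$\Theta_3$ from $\Theta_2$ by replacing $P_i(x)$ with
\[
\exists y\,(H_{2i-1}(x,y)\wedge A(y))\ \oplus\ \exists y\,(H_{2i}(x,y)\wedge A(y)),
\]
and $P_i(y)$ with the same formula with $x,y$ swapped. Let $\tau'$ contain all
symbols of $\Theta_3$ except $A$. Every model of $\Theta_3$ expands to one of
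$\Theta_2$, so $A$ is still definable.

We turn $\Bmf$ into a model $\Bmf'$ of $\Theta_3$. Choose disjoint sets
$O_1,\dots,O_{2\ell}\subseteq[3,m/2)$ of size $n+3$ each. Choose bits $b_i(e,k)$
such that
\begin{itemize}
\item $b_{2i-1}(e,k)\oplus b_{2i}(e,k)$ is the truth value of $P_i$ at $(e,k)$;
\item for all $i,e,k'$, the bits $b_i(e,k)$ with $k'-k\in O_i$ are not all equal.
\end{itemize}
Such bits exist. For fixed $e$ and $P_i$, choose the $b_{2i-1}(e,k)$ at random,
which determines the $b_{2i}(e,k)$. Each of the $2m$ instances of the second
condition fails with probability $2^{-n-2}$, and $2m\cdot2^{-n-2}<1$. Now, for
$k'-k\in O_i$, add an $H_i$-edge from $(e,k)$ to $(r^+,k')$ if $b_i(e,k)=1$, and
to $(r^-,k')$ otherwise. The first condition gives $\Bmf'\models\Theta_3$.

There are still no loops, any two elements are joined by at most one edge, and
elements whose second coordinates differ by two are not joined. Every element has
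an $H_i$-successor, and all such successors lie over $r$. By the second
condition, every element over $r$ has an $H_i$-predecessor $(e,k)$ for every $e$.

Lemma~\ref{lem:count} now holds for $\Bmf'$ and $\tau'$. In its proof, we count
$H_i$-successors and $H_i$-predecessors as remote, and only $(\dagger)$ has to be
checked again. If $b$ is an $H_i$-predecessor of $a$, then $a'$ lies over $r$ and
has an $H_i$-predecessor with the same first coordinate as $b$. If $b$ is an
$H_i$-successor of $a$, take any $H_i$-successor of $a'$. Both successors lie
over $r$, and by the induction hypothesis the small formulas in $\Gamma_y$ do not
distinguish elements over $r$.

Hence every explicit $\FOt(\tau')$-definition of $A$ under $\Theta_3$ has length
at least $\exp_4(n)$ and quantifier depth greater than $\exp_3(n)$. This
completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have determined the number of exponentials in the length and the quantifier
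depth of interpolants and explicit definitions in GF and \FOt, and for GF also in
their DAG size. Our results leave the DAG size for \FOt{} between three-fold and
four-fold exponential. The formula for each single transcript has three-fold
exponential DAG size, so the question is whether the case distinction over
transcripts can be compressed. It would also be useful to find natural classes of
ontologies on which histories stabilize early, since the constructions above
could then stop after far fewer rounds.

\end{document}
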